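\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Borg--Marchenko Theorem for Fractional Laplacians]{On the Borg--Marchenko Theorem for Restricted Fractional Laplacians on a Finite Interval}
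\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a real potential $q$ is determined by the Weyl function of $(-\Delta)^a+q$, where $(-\Delta)^a$ is the restricted fractional Laplacian on a bounded interval. For every $a\in(\frac12,1)$ the answer is negative. There are two different potentials of class $H^1$ which have the same $2\times2$ Weyl function and give unitarily equivalent operators under every self-adjoint boundary condition. Hence the uniqueness theorems of Borg, Levinson, and Marchenko all fail in the fractional setting. In contrast, for irrational $a$ every smooth potential that vanishes near the endpoints is determined by the asymptotic expansion at $-\infty$ of one diagonal entry of the Weyl function, and therefore by two spectra.
\end{abstract}

\maketitle

\section{Introduction}

The inverse spectral theory of $-\frac{d^2}{dx^2}+q$ on a bounded interval rests on the uniqueness theorems of Borg \cite{B46}, Levinson \cite{L49}, and Marchenko \cite{M52}. A real potential $q$ is determined by two spectra, by the Dirichlet eigenvalues together with the boundary derivatives of the normalized eigenfunctions, and by the Titchmarsh--Weyl function. We refer to \cite{GS00,PT87,S99} for later developments and to \cite{BR12,NSU88} for partial differential operators. For the restricted fractional Laplacian even the direct theory is recent. Building on the work of Grubb \cite{G15,G18}, Behrndt, Holzmann, and Mugnolo \cite{BHM25} constructed a boundary triplet for this operator on an interval, described all self-adjoint realizations by local boundary conditions, and introduced the associated Weyl function. Their results run parallel to those for the classical Laplacian. Here we ask whether the parallel extends to the inverse problem.

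We fix $a\in(\frac12,1)$ and, after scaling, work on $(0,\pi)$. Let $L=(-\Delta)^a$ be the Fourier multiplier $|\xi|^{2a}$ on $\R$. Off the diagonal its kernel is $-c_a|x-y|^{-1-2a}$ with a constant $c_a>0$. Functions on $(0,\pi)$ are always extended by zero. For real $q\in L^\infty(0,\pi)$ the maximal realization of $L+q$ is
\begin{equation*}
 T_qu=(Lu)|_{(0,\pi)}+qu,\qquad \dom T_q=\bigl\{u\in L^2(0,\pi):(Lu)|_{(0,\pi)}\in L^2(0,\pi)\bigr\}.
\end{equation*}
With $d(x)=\min\{x,\pi-x\}$ the boundary mappings of \cite{BHM25} are
\begin{equation}\label{traces}
 \Upsilon_0u=\Gamma(a)\begin{pmatrix}(d^{1-a}u)(0)\\(d^{1-a}u)(\pi)\end{pmatrix},\qquad
 \Upsilon_1u=\Gamma(a+1)\begin{pmatrix}(d^{1-a}u)'(0)\\-(d^{1-a}u)'(\pi)\end{pmatrix}.
\end{equation}
The self-adjoint restrictions of $T_q$ are given by boundary conditions
\begin{equation}\label{bc}
 \cB\Upsilon_0u=\cA\Upsilon_1u,
\end{equation}
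where $\cA,\cB\in\C^{2\times2}$, $\cA\cB^*=\cB\cA^*$, and $(\cA\,|\,\cB)$ has rank two. The Weyl function is the matrix function $M_q$ with $M_q(\lambda)\Upsilon_0u=\Upsilon_1u$ for $u\in\ker(T_q-\lambda)$.

Our main result, Theorem~\ref{thm_main}, is that the classical uniqueness theorems are false for every $a\in(\frac12,1)$. \emph{There are real potentials $q_1\neq q_2$ in $H^1_0(0,\pi)$ such that $M_{q_1}=M_{q_2}$ and such that, for every boundary condition \eqref{bc}, the two realizations are unitarily equivalent.} Thus not even the spectra of all self-adjoint realizations together determine the potential. The two potentials are mirror images of each other. This is not a trivial ambiguity, since the data distinguish the two endpoints, and for $a=1$ it cannot occur; see Example~\ref{ex_classical}.

Our second result, Theorem~\ref{thm_unique}, shows that on a dense class of potentials nonlocality has the opposite effect. \emph{If $a$ is irrational, $q_1,q_2\in C_0^\infty(0,\pi)$, and the upper left entry of $M_{q_1}(\lambda)-M_{q_2}(\lambda)$ decays faster than every power as $\lambda\to-\infty$, then $q_1=q_2$.} No smallness or sign condition is imposed, and Borg's two spectra theorem follows for this class. For $a=1$ the same hypothesis is satisfied by all pairs $q_1,q_2\in C_0^\infty(0,\pi)$.

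Let us compare this with earlier work. Inverse problems for $(-\Delta)^a+q$ have mostly been studied with data on open sets outside the domain, following Ghosh, Salo, and Uhlmann \cite{GSU20}; such data determine the potential. Ghosh \cite{Gh22} combined exterior sources with measurements of $d^{-a}u$ on the boundary, and Choulli \cite{C22} used interior spectral data. Much less is known when all data are taken on the boundary. Gimperlein and Goffeng \cite{GG26} recover the boundary Taylor series of the potential in a fractional power of a Schr\"odinger operator. The closest paper is that of Das and Ghosh \cite{DG25}, who formulate the fractional Borg--Levinson problem in higher dimensions and obtain uniqueness under additional assumptions on the potentials. We are not aware of an earlier counterexample, or of a uniqueness theorem for large potentials on an interval.

In Section~\ref{sec2} we show that $q$ and its mirror image have the same Weyl function if $q'$ is orthogonal to the squares of all Dirichlet eigenfunctions. This is an infinite system of equations which is odd in the odd part of $q$. In Section~\ref{sec3} we prove that the system is a compact perturbation of a linear Fredholm problem. The use of squared eigenfunctions goes back to Borg and to P\"oschel and Trubowitz \cite{PT87}, and our asymptotic formulas start from those of Kwa\'snicki \cite{K11,K12} for $q=0$, which were recently refined by Zhang \cite{Z26}. In Section~\ref{sec4} we construct even potentials with arbitrarily many eigenfunctions whose traces vanish. Near such a potential any prescribed number of odd equations can be exchanged for even ones, and a Borsuk--Ulam argument gives a solution which is not even. Section~\ref{sec5} contains the uniqueness theorem. It uses the Wiener--Hopf factor of the symmetric stable process, whose structure was described by Kuznetsov \cite{Ku11}.

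\subsection*{Notations}
The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $O_2(t)$ stands for a function whose $L^2$-norm is $O(t)$. For a compact interval $I$ we write $\dot H^s(I)$ for the elements of $H^s(\R)$ supported in $I$, and $\ell^2_s$ is the space of sequences with $\sum_{n\geq1}n^{2s}|y_n|^2<\infty$. We set $(Ju)(x)=\check u(x)=u(\pi-x)$, and a function on $(0,\pi)$ is \emph{even} or \emph{odd} if $Ju=u$ or $Ju=-u$. All potentials are real.

\section{The Weyl function in the presence of a potential}\label{sec2}

In this section we collect the facts about the boundary triplet that are needed later, and derive a criterion for $M_q=M_{\check q}$.

\subsection{The boundary triplet}
By \cite[Theorem~4.2 and Remark~4.3]{BHM25} the mappings \eqref{traces} form a boundary triplet for $T_0$, and hence for every $T_q$. In particular, Green's identity
\begin{equation}\label{green}
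 (T_qu,v)-(u,T_qv)=(\Upsilon_1u,\Upsilon_0v)-(\Upsilon_0u,\Upsilon_1v)
\end{equation}
holds on $\dom T_0$, and this domain contains $(x(\pi-x))^{a-1}C^\infty([0,\pi])$. Let $A_q=T_q\upharpoonright\ker\Upsilon_0$ be the Dirichlet realization. We use the following properties from \cite{G15} and \cite[Sections~3 and~4]{BHM25}. The operator $A_0$ is positive, has compact resolvent, and is associated with the form of $L$ on $\dot H^a([0,\pi])$. Hence $\dom A_0=\dom T_0\cap\dot H^a([0,\pi])$, and $(A_0+z)^{-1}$ preserves positivity for $z>0$. The space $\dom A_0$ is continuously embedded in $\dot H^1([0,\pi])$, and $(x(\pi-x))^aC^\infty([0,\pi])$ is a core. For $u\in\dom A_0$ the components of $\Upsilon_1u$ are the limits of $\Gamma(a+1)d^{-a}u$ at $0$ and $\pi$.

Let $\lambda_n=\lambda_n(q)$ be the eigenvalues of $A_q$ in nondecreasing order, let $\varphi_n$ be a corresponding real orthonormal basis, and set
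\begin{equation*}
 \psi_n=\Upsilon_1\varphi_n\in\R^2,\qquad \kappa_n=\psi_{n,1}^2-\psi_{n,2}^2.
\end{equation*}
The $\gamma$-field $\gamma_q(\lambda)=(\Upsilon_0\upharpoonright\ker(T_q-\lambda))^{-1}$ satisfies
\begin{equation}\label{gamma}
 \gamma_q(\lambda)^*=\Upsilon_1(A_q-\overline\lambda)^{-1},\qquad M_q'(\lambda)=\gamma_q(\overline\lambda)^*\gamma_q(\lambda);
\end{equation}
see \cite[Section~2.3]{BHS20}. Thus $\|\gamma_q(\lambda)c\|^2=\sum_n|(c,\psi_n)|^2|\lambda_n-\lambda|^{-2}$, which tends to zero as $\lambda\to-\infty$. For real $\lambda\in\rho(A_{q_1})\cap\rho(A_{q_2})$ the identity \eqref{green} gives
\begin{equation}\label{difference}
 M_{q_1}(\lambda)-M_{q_2}(\lambda)=\gamma_{q_2}(\lambda)^*(q_2-q_1)\gamma_{q_1}(\lambda),
\end{equation}
and therefore
\begin{equation}\label{limit}
 M_{q_1}(\lambda)-M_{q_2}(\lambda)\to0,\qquad\lambda\to-\infty.
\end{equation}

\subsection{Reflection of the potential}
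The next lemma is a case of the integration by parts formula of Ros-Oton and Serra \cite{RS14}. It follows quickly from \eqref{green}.

\begin{lemma}\label{lem_poh}
If $q\in H^1(0,\pi)$, then $\kappa_n=\int_0^\pi q'\varphi_n^2\,dx$.
\end{lemma}

\begin{proof}
Let $u\in(x(\pi-x))^aC^\infty([0,\pi])$ be real. Then $u'\in\dom T_0$, $T_0u'=(A_0u)'$, and $\Upsilon_0u'=\diag(1,-1)\Upsilon_1u$. Applying \eqref{green} to $u'$ and $u$ and integrating by parts we get
\begin{equation*}
 2(A_0u,u')=(\Upsilon_1u)_1^2-(\Upsilon_1u)_2^2.
\end{equation*}
By continuity this holds for all real $u\in\dom A_0$. For $u=\varphi_n$ the left hand side is $\int(\lambda_n-q)(\varphi_n^2)'dx=\int q'\varphi_n^2dx$.
\end{proof}

\begin{proposition}\label{prop_criterion}
Let $q\in L^\infty(0,\pi)$ and assume that
\begin{equation}\label{criterion}
 \sum_{n:\,\lambda_n=\lambda}\kappa_n=0\qquad\text{for all }\lambda\in\sigma(A_q).
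\end{equation}
Then $M_q=M_{\check q}$, and there is a unitary operator $U$ in $L^2(0,\pi)$ such that
\begin{equation}\label{unitary}
 UT_q=T_{\check q}U,\qquad\Upsilon_0U=\Upsilon_0,\qquad\Upsilon_1U=\Upsilon_1.
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda\in\sigma(A_q)$ let $B$ and $\check B$ be the restrictions of $\Upsilon_1$ to $\ker(A_q-\lambda)$ and $\ker(A_{\check q}-\lambda)$. The operator $J$ maps the first space unitarily onto the second and interchanges the two components of $\Upsilon_1$. The symmetric matrix $BB^*=\sum_{\lambda_n=\lambda}\psi_n\psi_n^\top$ has equal diagonal entries by \eqref{criterion}, so $\check B\check B^*=BB^*$. Hence $\check BU_\lambda=B$ for some unitary map $U_\lambda$ between the eigenspaces. The orthogonal sum $U$ of these maps satisfies $UA_q=A_{\check q}U$ and $\Upsilon_1U=\Upsilon_1$ on $\dom A_0$. By \eqref{gamma} we have $U\gamma_q=\gamma_{\check q}$ and $M_q'=M_{\check q}'$, and \eqref{limit} yields $M_q=M_{\check q}$. Now \eqref{unitary} follows from the decomposition $\dom T_q=\dom A_0\dotplus\ran\gamma_q(i)$.
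\end{proof}

\begin{example}\label{ex_classical}
For $a=1$ condition \eqref{criterion} reads $|\varphi_n'(0)|=|\varphi_n'(\pi)|$ for all $n$. This holds if and only if $q$ is even; see \cite[Chapter~3]{PT87}. We will show that for $a\in(\frac12,1)$ there are further solutions.
\end{example}

\section{Some properties of squared eigenfunctions}\label{sec3}

The purpose of this section is to write the sequence $(\kappa_n)$ as a Fredholm operator applied to the derivative of the odd part of $q$, plus a compact remainder. We set
\begin{equation*}
 \theta=\frac{(1-a)\pi}{4},\qquad\mu_n=n-\frac{1-a}{2},\qquad\text{so that}\quad\mu_n\pi+2\theta=n\pi.
\end{equation*}

\subsection{Asymptotics of the eigenfunctions}
For $q=0$ we rely on \cite[Theorem~1, Propositions~1 and~2]{K12}, rescaled to $(0,\pi)$. The function $G$ is the one for which $\sin(x+\theta)-G(x)$ is the generalized eigenfunction on the half-line found in \cite{K11}.

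\begin{lemma}[Kwa\'snicki]\label{lem_K}
There is a finite positive measure $\mathfrak g$ on $(0,\infty)$ with Laplace transform $G(x)\leq C(1+x)^{-1-2a}$ such that the following holds. One has $\lambda_n(0)=\mu_n^{2a}+O(n^{-1})$, the normalized eigenfunctions $\varphi_n^0$ of $A_0$ are uniformly bounded, and, with a suitable choice of signs,
\begin{equation*}
 \sqrt{\pi/2}\,\varphi_n^0(x)=\sin(\mu_nx+\theta)-G(\mu_nx)+(-1)^nG(\mu_n(\pi-x))+O_2(n^{-1}).
\end{equation*}
\end{lemma}

We define
\begin{equation*}
 k_0(x)=\cos(2x+2\theta),\qquad k_1(x)=4\sin(x+\theta)G(x)-2G(x)^2,
\end{equation*}
and, for $g\in L^2(0,\frac\pi2)$,
\begin{equation*}
 (\cK g)_n=\int_0^{\pi/2}g(x)\bigl(k_0(\mu_nx)+k_1(\mu_nx)\bigr)dx,\qquad n\in\N.
\end{equation*}

\begin{proposition}\label{prop_asymp}
Let $q$ range over a bounded subset of $H^1(0,\pi)$, assume $q(0)=q(\pi)$, and let $f=\frac12(q-\check q)$. Then there is $n_0$, independent of $q$, such that for $n\geq n_0$ the eigenvalue $\lambda_n(q)$ is positive and simple and
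\begin{equation*}
 \kappa_n=-\tfrac2\pi(\cK f')_n+R_n(q),
\end{equation*}
where $(R_n(q))_{n\geq n_0}$ is bounded in $\ell^2_s$, uniformly in $q$, for every $s<a-\frac12$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $q$. Since $|\lambda_n(q)-\lambda_n(0)|\leq\|q\|_\infty$, for large $n$ the eigenvalue $\lambda_n(q)$ is positive and simple, and all other eigenvalues have distance at least $cn^{2a-1}$ from $\mu_n^{2a}$. Adding a constant to $q$ we may assume $\int q\,dx=0$. Then $Q(x)=\int_0^xq$ satisfies $|Q|\leq Cd$. Let $\chi$ be smooth, zero near $0$, and equal to one on $[1,\infty)$. The function $Q_n=\chi(nd)Q\in H^2(\R)$ satisfies
\begin{equation*}
 \|Q_n-Q\|_\infty\leq Cn^{-1},\quad\|Q_n'\|_\infty\leq C,\quad\|Q_n'-q\|\leq Cn^{-1/2},\quad\|Q_n''\|\leq Cn^{1/2}.
\end{equation*}
Put $\eps_n=\mu_n^{1-2a}/(2a)$, $\beta_n=e^{-i\eps_nQ_n}-1$, and
\begin{equation*}
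 u_n=\sqrt{\pi/2}\,\varphi_n^0+\Imag\bigl(e^{i(\mu_nx+\theta)}\beta_n\bigr)\in\dom A_0.
\end{equation*}
These functions are uniformly bounded, and by Lemma~\ref{lem_K}
\begin{equation}\label{un}
 u_n=\sin(\mu_nx+\theta-\eps_nQ)-G(\mu_nx)+(-1)^nG(\mu_n(\pi-x))+O_2(n^{-1}).
\end{equation}
Since $\bigl||1+y|^{2a}-1-2ay\bigr|\leq Cy^2$ for $y\in\R$, Plancherel's theorem gives
\begin{equation*}
\begin{split}
 (L-\mu_n^{2a})(e^{i\mu_nx}\beta_n)&=-2ia\mu_n^{2a-1}e^{i\mu_nx}\beta_n'+O_2\bigl(\mu_n^{2a-2}\|\beta_n''\|\bigr)\\
 &=-Q_n'e^{i(\mu_nx-\eps_nQ_n)}+O_2(n^{-1/2}).
\end{split}
\end{equation*}
The terms with $G$ in \eqref{un} are $O_2(n^{-1/2})$, and so $(A_q-\mu_n^{2a})u_n=O_2(n^{-1/2})$. Therefore the component $r_n$ of $u_n$ orthogonal to $\varphi_n$ satisfies $\|r_n\|\leq Cn^{1/2-2a}$ and $\|A_0r_n\|\leq Cn^{1/2}$. By the Gagliardo--Nirenberg inequality in $H^a(\R)$,
\begin{equation*}
 \|r_n\|_\infty\leq C\|r_n\|^{1-\frac1{2a}}(A_0r_n,r_n)^{\frac1{4a}}\leq Cn^{1-2a}.
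\end{equation*}
Hence $(u_n,\varphi_n)^2\varphi_n^2=u_n^2+O_2(n^{1/2-2a})$. We square \eqref{un} and use $|Q|G(\mu_nd)\leq Cn^{-1}$. Since $a\leq\min\{1,2a-\frac12\}$, the result is
\begin{equation}\label{square}
\begin{split}
 2(u_n,\varphi_n)^2\varphi_n^2={}&1-\cos(2\mu_nx+2\theta-2\eps_nQ)\\
 &-k_1(\mu_nx)-k_1(\mu_n(\pi-x))+O_2(n^{-a}).
\end{split}
\end{equation}
The cosine and the two terms with $k_1$ have integral $O(n^{-1})$. Thus $2(u_n,\varphi_n)^2=\pi+O(n^{-a})$, and the left hand side of \eqref{square} may be replaced by $\pi\varphi_n^2$.

We insert this in Lemma~\ref{lem_poh}. The constant term drops out as $\int q'dx=0$, and the sequence $(n^{-a})$ lies in $\ell^2_s$ for $s<a-\frac12$. Replacing the cosine by $k_0(\mu_nx)$ causes the error
\begin{equation*}
 \Real\sum_{j\geq1}\frac{(-2i\eps_n)^j}{j!}\,e^{2i\theta}\int_0^\pi q'Q^je^{2i\mu_nx}dx.
\end{equation*}
The functions $e^{2i\mu_nx}$ are orthogonal on $(0,\pi)$, so by Bessel's inequality this error is bounded in $\ell^2_{2a-1}$. Finally, $k_0(\mu_nx)+k_1(\mu_nx)+k_1(\mu_n(\pi-x))$ is even, the even part of $q'$ is $f'$, and $k_1(\mu_n(\pi-x))=O(n^{-1-2a})$ on $(0,\frac\pi2)$. This proves the claim.
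\end{proof}

\subsection{A Fredholm property}
The contribution of $k_1$ to $\cK$ is invariant under scaling near $x=0$ and cannot be treated as a compact perturbation. We handle it with the Mellin transform $\widetilde k(\zeta)=\int_0^\infty k(x)x^{\zeta-1}dx$. The value of the index will not be needed.

\begin{proposition}\label{prop_fredholm}
There is $s\in(0,a-\frac12)$ such that $\cK:\dot H^s([0,\frac\pi2])\to\ell^2_s$ is a Fredholm operator.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\cK_0$ be defined as $\cK$, but without $k_1$. For $g\in\dot H^s([0,\frac\pi2])$ the numbers $\int ge^{\pm2i\mu_nx}dx$ are Fourier coefficients of $ge^{\mp i(1-a)x}\in H^s(\R/\pi\mathbb Z)$. Hence $g\mapsto(\int g\,dx,\cK_0g)$ is bounded from $\dot H^s([0,\frac\pi2])$ to $\C\times\ell^2_s$ for all $s\in\R$. With $y=\pi-2x$ we have $k_0(\mu_nx)=(-1)^n\cos(\mu_ny)$. Since $|\mu_n-n|=\frac{1-a}2<\frac14$, Kadec's theorem \cite[Chapter~1]{Y01} shows that $1$ and $e^{\pm i\mu_ny}$, $n\in\N$, form a Riesz basis of $L^2(-\pi,\pi)$. So the above map is invertible for $s=0$. By Shneiberg's theorem \cite{Sh74} invertibility is an open condition along complex interpolation scales. Therefore $\cK_0$ is Fredholm for all small $s>0$.

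\emph{Step 2.} For $0<\Real\zeta<a$ we have $\widetilde k_0(\zeta)=2^{-\zeta}\Gamma(\zeta)\sin\frac{\pi(a-\zeta)}2\neq0$, the integral being improper, and
\begin{equation*}
 \frac{\widetilde k_1(\zeta)}{\Gamma(\zeta)}=\frac2i\int\Bigl(\frac{e^{i\theta}}{(\xi-i)^{\zeta}}-\frac{e^{-i\theta}}{(\xi+i)^{\zeta}}\Bigr)\mathfrak g(d\xi)-2\iint\frac{\mathfrak g(d\xi)\,\mathfrak g(d\xi')}{(\xi+\xi')^{\zeta}}.
\end{equation*}
On closed substrips the double integral is bounded, and with $t=|\Imag\zeta|$ we have $|(\xi\pm i)^{-\zeta}|\leq e^{t(\pi/2-\arctan\xi)}$. Since $\arctan\xi\geq\frac\pi4\min\{\xi,1\}$, the holomorphic function $w=\widetilde k_1/\widetilde k_0$ satisfies
\begin{equation}\label{wbound}
 |w(\zeta)|\leq C\bigl(G(\tfrac\pi4t)+e^{-\pi t/4}\bigr)\leq C(1+t)^{-1-2a}
\end{equation}
there. As $2a>1$, the function $\omega(r)=\frac1{2\pi i}\int_{\Real\zeta=\sigma}w(\zeta)r^{\zeta-1}d\zeta$ is $C^1$ on $(0,\infty)$, does not depend on $\sigma$, and obeys
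\begin{equation}\label{omega}
 |\omega(r)|+r|\omega'(r)|\leq C_\sigma r^{\sigma-1}\qquad\text{for every }\sigma\in(0,a).
\end{equation}
In particular, $\omega\in L^2(0,\infty)$ and $\widetilde\omega(1-\zeta)=w(\zeta)$. Comparing Mellin transforms on $\Real\zeta=\frac12$ we find $k_1(x)=\int_0^\infty k_0(xr)\omega(r)dr$, where the improper integral converges by \eqref{omega}. Consequently, for $0<x<\frac\pi2$,
\begin{equation}\label{transmutation}
 k_1(\mu_nx)=\int_0^{\pi/2}k_0(\mu_ny)\,\omega\Bigl(\frac yx\Bigr)\frac{dy}{x}+\int_{\pi/(2x)}^\infty k_0(\mu_nxr)\omega(r)dr.
\end{equation}
Integration by parts and \eqref{omega} with $\sigma=\frac14$ bound the last term by $Cn^{-1}x^{-1/4}$. It is thus the kernel of a Hilbert--Schmidt operator from $L^2(0,\frac\pi2)$ to $\ell^2_s$ for $s<\frac12$.

\emph{Step 3.} Let $0<s<a-\frac12$, and let $Y$ be the homogeneous Sobolev space of functions supported in $[0,\infty)$, with norm $\||\xi|^s\widehat g\|$. Since $s<\frac12$, multiplication $P$ by the indicator function of $(0,\frac\pi2)$ is a bounded projection in $Y$, and its range is $\dot H^s([0,\frac\pi2])$. The dilation $g\mapsto r^{-1}g(\cdot/r)$ has norm $r^{-1/2-s}$ in $Y$, and $\omega\in L^1(r^{-1/2-s}dr)$ by \eqref{omega}. Hence
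\begin{equation*}
 (Wg)(y)=\int_0^\infty\omega(r)g\Bigl(\frac yr\Bigr)\frac{dr}r=\int_0^\infty\omega\Bigl(\frac yx\Bigr)g(x)\frac{dx}x
\end{equation*}
defines a bounded operator in $Y$. By \eqref{transmutation} the difference $\cK-\cK_0P(1+W)P$ is compact.

By \eqref{wbound} the function $1+w$ has only finitely many zeros in each closed substrip. We choose $s$ so small that Step~1 applies and such that $1+w\neq0$ on $\Real\zeta=\frac12+s$. Wiener's lemma for the multiplicative group $(0,\infty)$ gives $(1+W)^{-1}=1+W_1$, where $W_1$ is formed in the same way from some $\omega_1\in L^1(r^{-1/2-s}dr)$. The operators $(1-P)WP$ and $(1-P)W_1P$ are compact. Indeed, if the kernel function lies in $C_0^\infty(0,\infty)$, such an operator maps $Y$ boundedly into $C^1$-functions on a fixed compact interval, extended by zero, and the general case follows by approximation in $L^1(r^{-1/2-s}dr)$. Hence $P(1+W_1)P$ is an inverse of $P(1+W)P$ on $\ran P$ modulo compact operators, and the assertion follows.
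\end{proof}

\section{Different potentials with the same Weyl function}\label{sec4}

In this section we construct solutions of \eqref{criterion} which are not even. For $u\in\dom A_0$ we write
\begin{equation*}
 \ell(u)=(\Upsilon_1u)_1+(\Upsilon_1u)_2.
\end{equation*}
Observe that $\ell(Ju)=\ell(u)$ and that $\ell(\varphi_n)=0$ implies $\kappa_n=0$.

\subsection{Eigenfunctions with vanishing traces}
For $z>0$ let $u_z=\gamma_0(-z)(1,1)^\top$. By \eqref{gamma},
\begin{equation}\label{ell}
 \ell\bigl((A_0+z)^{-1}g\bigr)=(g,u_z),\qquad g\in L^2(0,\pi).
\end{equation}
The following lemma is the point where the argument breaks down for $a=1$. In that case $u_z$ is a multiple of $\cosh(\sqrt z(x-\frac\pi2))$.

\begin{lemma}\label{lem_tail}
As $z\to\infty$ one has, locally uniformly in $(0,\pi)$,
\begin{equation*}
 \frac{z\,u_z(x)}{\|u_z\|_{L^1}}\to\nu(x):=\frac{c_a}2\bigl(x^{-1-2a}+(\pi-x)^{-1-2a}\bigr).
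\end{equation*}
\end{lemma}

\begin{proof}
The function $u_z$ is even and nonzero, and it is nonnegative by \eqref{ell}. Hence $w_z=u_z/\|u_z\|_{L^1}$ is a probability density, and these densities are bounded in $H^{-1}(\R)$. For $\chi\in C_0^\infty(\R)$ the inequality $\bigl||\xi|^{2a}-|\eta|^{2a}\bigr|\leq C|\xi-\eta|(|\xi|+|\eta|)^{2a-1}$ shows that
\begin{equation}\label{commutator}
 [L,\chi]:H^r(\R)\to H^{r-2a+1}(\R)\quad\text{is bounded for all }r\in\R.
\end{equation}
Let $\chi,\chi_1\in C_0^\infty(0,\pi)$ with $\chi_1=1$ near the support of $\chi$. Since $(L+z)w_z=0$ in $(0,\pi)$,
\begin{equation*}
 (L+z)(\chi w_z)=[L,\chi]\chi_1w_z-\chi L\bigl((1-\chi_1)w_z\bigr),
\end{equation*}
and the last term is bounded in every Sobolev space. So a bound for $w_z$, $z\geq1$, in $H^r_{\rm loc}(0,\pi)$ implies one in $H^{r+1}_{\rm loc}(0,\pi)$. It follows that $w_z$, and then also $zw_z=-Lw_z$, is bounded in $C^\infty(0,\pi)$. In particular $w_z\to0$ locally uniformly, so $w_z\to\frac12(\delta_0+\delta_\pi)$ weakly. Thus $zw_z=-Lw_z\to\nu$ in $\mathcal D'(0,\pi)$, and by the bounds just proved the convergence is locally uniform.
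\end{proof}

By this lemma the trace of a state localized in a narrow deep well is, to leading order, proportional to the integral of the state. We now use wells for which this integral changes sign with a parameter.

\begin{proposition}\label{prop_wells}
For every $N\in\N$ there are a cube $D=[-t_0,t_0]^N$, disjoint compact intervals $I_1,\dots,I_N\subset(-\infty,0)$, even potentials $p_\tau\in C_0^\infty(0,\pi)$, and real functions $e_j^\pm(\tau)=\pm Je_j^\pm(\tau)$, all depending continuously on $\tau\in D$ in $H^1(0,\pi)$, with the following properties. If $P_j(q)$ is the spectral projection of $A_q$ for $I_j$, then for $q=p_\tau$ and all $j$:
\begin{itemize}
\item[{\rm(i)}] the endpoints of $I_j$ lie in $\rho(A_q)$, and $P_j(q)e_j^+(\tau)$, $P_j(q)e_j^-(\tau)$ form a basis of $\ran P_j(q)$;
\item[{\rm(ii)}] $\tau_j\,\ell\bigl(P_j(q)e_j^+(\tau)\bigr)>0$ whenever $|\tau_j|=t_0$.
\end{itemize}
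\end{proposition}

\begin{proof}
\emph{Step 1: a well on $\R$.} The convolution kernel $\mathsf r$ of $(L+1)^{-1}$ is continuous, positive, and tends to zero at infinity. Take $0\leq\rho\in C_0^\infty(\R)$ with integral one and put
\begin{equation*}
 \rho_t(y)=(1+t)\rho(y+R)-(1-t)\rho(y-R),\qquad\phi_t=\mathsf r*\rho_t.
\end{equation*}
If $\rho$ is supported close to $0$, $R$ is large, and $|t|\leq t_0$ is small, then $\phi_t$ is close to $\mathsf r(0)$ on the left part of the support of $\rho_t$ and close to $-\mathsf r(0)$ on the right part. Hence $V_t=-\rho_t/\phi_t$, extended by zero, is a nonpositive function in $C_0^\infty(\R)$ with $\mathsf r(0)\int|V_t|dy<3$. By construction,
\begin{equation}\label{well}
 (L+V_t)\phi_t=-\phi_t,\qquad-\int V_t\phi_t\,dy=2t.
\end{equation}
The eigenvalue $-1$ is simple. To see this, consider the nonnegative Birman--Schwinger operator $|V_t|^{1/2}(L+1)^{-1}|V_t|^{1/2}$. Its kernel is positive where $V_t\neq0$, and it has the eigenvalue $1$ with an eigenfunction that changes sign. By the Perron--Frobenius theorem its largest eigenvalue exceeds $1$. Its trace is less than $3$, so the eigenvalue $1$ is simple.

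The negative spectrum of $L+V_t$ is discrete. Choose $E_1,\dots,E_N>0$ with $-E_j\notin E_k\,\sigma(L+V_0)$ for $j\neq k$. After decreasing $t_0$ there are disjoint compact intervals $I_j^0\subset(-\infty,0)$, centered at $-E_j$, such that for $|t|\leq t_0$ the set $I_j^0\cap E_k\,\sigma(L+V_t)$ equals $\{-E_j\}$ if $k=j$ and is empty otherwise.

\emph{Step 2: proof of} (i). Fix distinct points $x_j\in(0,\frac\pi2)$ and real $\chi_j\in C_0^\infty(0,\frac\pi2)$ with disjoint supports and $\chi_j=1$ near $x_j$. For large $\Lambda$ put $h_j=(\Lambda E_j)^{-1/(2a)}$, $I_j=\Lambda I_j^0$, and
\begin{gather*}
 W_j(x)=\Lambda E_jV_{\tau_j}\Bigl(\frac{x-x_j}{h_j}\Bigr),\qquad\eta_j(x)=\phi_{\tau_j}\Bigl(\frac{x-x_j}{h_j}\Bigr),\\
 p_\tau=\sum_{j=1}^N(W_j+\check W_j),\qquad e_j^\pm=\chi_j\eta_j\pm J(\chi_j\eta_j).
\end{gather*}
The operator $L+W_j$ on $\R$ has spectrum $\Lambda E_j\,\sigma(L+V_{\tau_j})$, and $\eta_j$ is its eigenfunction for $-\Lambda E_j$. The following estimates are uniform in $\tau$.

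Let $\varphi$ be a normalized eigenfunction of $A_{p_\tau}$ with eigenvalue $\lambda\in I_j$. Then $\|\varphi\|_{H^a}\leq C\Lambda^{1/2}$. Since $2a-1\leq a$, it follows from \eqref{commutator} that
\begin{equation*}
 (L+W_k-\lambda)(\chi_k\varphi)=[L,\chi_k]\varphi=O_2(\Lambda^{1/2}),
\end{equation*}
and similarly for the reflected wells. For $\chi_0=1-\sum_k(\chi_k+\check\chi_k)$ we get in the same way $(A_0-\lambda)(\chi_0\varphi)=O_2(\Lambda^{1/2})$. By the spectral theorem and the choice of $I_j^0$, the distance of $\varphi$ from the span of $\eta_j$ and $\check\eta_j$ is $O(\Lambda^{-1/2})$, and $\lambda=-\Lambda E_j+O(\Lambda^{1/2})$. So for large $\Lambda$ the rank of $P_j=P_j(p_\tau)$ is at most two, and the endpoints of $I_j$ are not eigenvalues. Conversely, \eqref{commutator} gives $\|(A_{p_\tau}+\Lambda E_j)e_j^\pm\|\leq C\Lambda^{1/2}\|e_j^\pm\|$, and hence
\begin{equation}\label{quasi}
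 \|P_je_j^\pm-e_j^\pm\|\leq C\Lambda^{-1/2}\|e_j^\pm\|\leq C\Lambda^{-1/2}h_j^{1/2}.
\end{equation}
As $J$ commutes with $A_{p_\tau}$, the functions $P_je_j^\pm$ are nonzero and of opposite parity. They therefore form a basis of $\ran P_j$, and both are eigenfunctions.

\emph{Step 3: proof of} (ii). Let $-z\in I_j$ be the eigenvalue belonging to $\varphi=P_je_j^+$. Then $\varphi=-(A_0+z)^{-1}p_\tau\varphi$, so $\ell(\varphi)=-(p_\tau\varphi,u_z)$ by \eqref{ell}. We have $\|p_\tau\|\leq C\Lambda h_j^{1/2}$. Using Lemma~\ref{lem_tail}, \eqref{quasi}, and \eqref{well} we obtain
\begin{equation*}
 \frac{z\,\ell(\varphi)}{\|u_z\|_{L^1}}=-2\nu(x_j)\int W_j\eta_j\,dx+o(\Lambda h_j)=\Lambda E_jh_j\bigl(4\nu(x_j)\tau_j+o(1)\bigr)
\end{equation*}
as $\Lambda\to\infty$. Fixing $\Lambda$ large enough gives (ii).
\end{proof}

By the Poincar\'e--Miranda theorem there is $\tau\in D$ for which all $N$ numbers $\ell(P_je_j^+)$ vanish. As these eigenfunctions are even, we obtain the following.

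\begin{corollary}
For every $N\in\N$ there is $q\in C_0^\infty(0,\pi)$ such that the minimal operator $T_q\upharpoonright(\ker\Upsilon_0\cap\ker\Upsilon_1)$ has at least $N$ eigenvalues.
\end{corollary}

\subsection{A Borsuk--Ulam theorem with parameters}
We need the following variant of a classical result, and include the proof.

\begin{lemma}\label{lem_BU}
Let $F:X\to Y$ be a Fredholm operator of positive index between real separable Hilbert spaces, let $S\subset X$ be a sphere centered at $0$, and let $D=[-t_0,t_0]^N$. Assume that $K:D\times S\to Y$ and $b:D\times S\to\R^N$ are continuous, that $K$ has precompact range, and that
\begin{equation*}
 K(\tau,-g)=-K(\tau,g),\quad b(\tau,-g)=b(\tau,g),\quad\tau_jb_j(\tau,g)>0\ \text{ if }|\tau_j|=t_0.
\end{equation*}
Then there is $(\tau,g)\in D\times S$ with $b(\tau,g)=0$ and $Fg+K(\tau,g)=0$.
\end{lemma}

\begin{proof}
Let $Y_k\supset(\ran F)^\perp$ be increasing subspaces of finite dimension $n_k$ with dense union, and let $\Pi_k$ be the orthogonal projections onto them. The dimension of $F^{-1}(Y_k)$ is $n_k$ plus the index of $F$, so this space contains a subspace $X_k$ of dimension $n_k+1$. By the parity assumptions, the map $(b,Fg+\Pi_kK)$ on $D\times(S\cap X_k)$ defines a section of a vector bundle of rank $N+n_k$ over $D\times\R P^{n_k}$. So does the map $(\tau,Bg)$, where $B:X_k\to Y_k$ is any linear surjection. The second section has exactly one zero, and this zero is transversal. The linear homotopy between the two sections has no zeros over $\partial D$. By the homotopy invariance of the intersection number modulo two \cite[Chapter~5]{H76}, the first section has a zero $(\tau_k,g_k)$. Along a subsequence, $\tau_k$ and $Fg_k=-\Pi_kK(\tau_k,g_k)$ converge. Since $F$ is Fredholm and $(g_k)$ is bounded, a further subsequence of $(g_k)$ converges, and the limit is a solution.
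\end{proof}

\subsection{Failure of the Borg--Marchenko theorem}
We are now ready for the main result.

\begin{theorem}\label{thm_main}
For every $a\in(\frac12,1)$ there are uncountably many real potentials $q\in H_0^1(0,\pi)$ such that $q\neq\check q$ and the following holds:
\begin{itemize}
\item[{\rm(i)}] $M_q=M_{\check q}$;
\item[{\rm(ii)}] $A_q$ and $A_{\check q}$ have the same eigenvalues, and orthonormal bases of eigenfunctions with the same traces $\Upsilon_1\varphi_n$ at both endpoints;
\item[{\rm(iii)}] for every boundary condition \eqref{bc} the corresponding restrictions of $T_q$ and $T_{\check q}$ are unitarily equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
All three assertions follow from Proposition~\ref{prop_criterion}, so it suffices to find solutions of \eqref{criterion} which are not even.

Let $s$ be as in Proposition~\ref{prop_fredholm}, and let $X$ be the space of real $g\in\dot H^s([0,\frac\pi2])$ with integral zero. For $g\in X$ let $f_g\in H_0^1(0,\pi)$ be the odd function with $f_g(x)=\int_0^xg$ for $x\leq\frac\pi2$. The restriction of $\cK$ to $X$ is a Fredholm operator into the real space $\ell^2_s$; denote its index by $\iota$. Choose $N\in\N$ with $\iota+N>0$, apply Proposition~\ref{prop_wells}, and set
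\begin{equation*}
 q=q(\tau,g)=p_\tau+f_g,\qquad\tau\in D,\ g\in X.
\end{equation*}
Replacing $g$ by $-g$ replaces $q$ by $\check q$.

By the Riesz formula, the spectral projection of $A_q$ for a bounded interval with endpoints in $\rho(A_q)$ depends continuously on $q\in L^\infty$, as an operator from $L^2$ to $\dom A_0$. Since $D$ is compact, there is $r_0>0$ such that (i) and (ii) in Proposition~\ref{prop_wells} remain true for $q=q(\tau,g)$ whenever $\|g\|_X\leq r_0$. These potentials form a bounded set in $H^1$; let $m=n_0$ be the corresponding number from Proposition~\ref{prop_asymp}. The set $\mathcal N$ of all $n\leq m$ with $\lambda_n\notin I_1\cup\dots\cup I_N$ has $m-2N$ elements. Consider the system
\begin{align}
 \ell\bigl(P_j(q)e_j^+(\tau)\bigr)&=0,&&1\leq j\leq N,\label{sys1}\\
 \ell\bigl(P_j(q)e_j^-(\tau)\bigr)&=0,&&1\leq j\leq N,\label{sys2}\\
 \textstyle\sum_{n\in\mathcal N}\lambda_n^k\kappa_n&=0,&&0\leq k<m-2N,\label{sys3}\\
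 \kappa_n&=0,&&n>m.\label{sys4}
\end{align}
It implies \eqref{criterion}. Indeed, by \eqref{sys1} and \eqref{sys2} the functional $\ell$ vanishes on $\ran P_j(q)$, so $\kappa_n=0$ if $\lambda_n\in I_j$. For the eigenvalues with index in $\mathcal N$, condition \eqref{criterion} follows from \eqref{sys3} and the invertibility of Vandermonde matrices. The remaining eigenvalues are simple and are covered by \eqref{sys4}.

All left hand sides are continuous in $(\tau,g)$. For \eqref{sys3} this is because the sum is the trace of $\diag(1,-1)\Upsilon_1A_q^kP(\Upsilon_1P)^*$, where $P$ is the spectral projection belonging to $\mathcal N$. Since $A_{\check q}=JA_qJ$, the left hand sides of \eqref{sys1} are even in $g$, and all the others are odd. By Proposition~\ref{prop_asymp} the equations \eqref{sys2}--\eqref{sys4} take the form $Fg+K(\tau,g)=0$ in $\R^{m-N}\times\ell^2_s(\{n>m\})$, where
\begin{equation*}
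 Fg=\bigl(0,\,-\tfrac2\pi((\cK g)_n)_{n>m}\bigr).
\end{equation*}
The range of $K$ is bounded in $\R^{m-N}\times\ell^2_{s'}$ for $s<s'<a-\frac12$. It is therefore precompact, and $K$ is continuous because its components are. The index of $F$ is $\iota+m-(m-N)=\iota+N>0$. Hence Lemma~\ref{lem_BU}, with $b$ given by \eqref{sys1}, provides a solution with $\|g\|_X=r$ for every $r\in(0,r_0]$. The odd part $f_g$ of this solution is nonzero, and different values of $r$ give different potentials.
\end{proof}

\begin{remark}
The proof remains valid if any sufficiently small even function in $H^1(0,\pi)$ is added to $p_\tau$. So the even part of a counterexample can be prescribed locally up to $N$ parameters. We do not know whether $M_{q_1}=M_{q_2}$ can occur with $q_2\notin\{q_1,\check q_1\}$.
\end{remark}

\section{Uniqueness for smooth potentials}\label{sec5}

In this section $a\in(\frac12,1)$ is irrational, so the numbers $m+2ak$ with $k,m\in\N_0$ are pairwise distinct. We expand the $\gamma$-field at $\lambda=-h^{-2a}$ in the powers $h^{m+2ak}$ as $h\to0$. In the interior of the interval the terms with $k=0$ vanish, and those with $k=1$ do not depend on the potential. We write $\vartheta=\frac\pi{2a}$.

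\subsection{The Wiener--Hopf factor}
The function $\Psi$ below is the Wiener--Hopf factor of the symmetric stable process. Its properties are known, see \cite{Ku11}; we give a short derivation.

\begin{lemma}\label{lem_WH}
There is a holomorphic function $\Psi$ without zeros on $\C\setminus(-\infty,0]$ such that $\Psi(i\xi)\Psi(-i\xi)=(1+|\xi|^{2a})^{-1}$ for $\xi\in\R\setminus\{0\}$ and $\Psi(p)=p^{-a}(1+O(|p|^{-1}))$ as $p\to\infty$. There are coefficients $\Psi_{k,m}$ such that
\begin{equation}\label{WHexp}
 \Bigl|(p\partial_p)^l\Bigl(\Psi(p)-\sum_{m+2ak<K}\Psi_{k,m}\,p^{m+2ak}\Bigr)\Bigr|\leq C_{K,l}|p|^K,\qquad\Real p\geq0,
\end{equation}
for all $K\geq0$ and $l\in\N_0$. Moreover,
\begin{equation}\label{beta}
 \Psi_{0,m}=(-1)^m\prod_{l=1}^m\beta_l,\qquad\beta_l:=\frac{\cos((l-1)\vartheta)}{\sin(l\vartheta)}\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Psi$ for $|\arg p|<\frac\pi2+\vartheta$ by
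\begin{equation*}
 \log\Psi(p)=-\frac1{2\pi i}\int_{\Real\zeta=1/2}\frac{\pi\,p^\zeta\,d\zeta}{2\zeta\sin(\vartheta\zeta)\cos(\pi\zeta/2)}.
\end{equation*}
In $\log\Psi(i\xi)+\log\Psi(-i\xi)$ the cosine cancels, and what remains is the Mellin--Barnes integral for $-\log(1+|\xi|^{2a})$. Moving the contour to the left gives the behavior at infinity. Moving it to the right across the simple poles at the odd integers and at the points $2ak$ gives an expansion at zero. Together with Cauchy's estimates this proves \eqref{WHexp}. The residues at the odd integers show that the formal series $\Phi(p)=\sum_m\Psi_{0,m}p^m$ is
\begin{equation*}
 \Phi(p)=\exp\Bigl(-\sum_{j\geq1}\frac{\sin(\pi j/2)}{j\sin(j\vartheta)}\,p^j\Bigr).
\end{equation*}
Hence $(1+ip)\Phi(e^{i\vartheta}p)=(1-ip)\Phi(e^{-i\vartheta}p)$, and comparing coefficients yields \eqref{beta}.
\end{proof}

The numbers that will appear in the expansion of the Weyl function are
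\begin{equation*}
 b_m=\prod_{l=1}^m(2a+l)\beta_l,\qquad w_m=\sum_{j=0}^mb_jb_{m-j}.
\end{equation*}

\begin{lemma}\label{lem_arith}
The sum of $1/m$ over all $m\in\N$ with $w_m\neq0$ diverges.
\end{lemma}

\begin{proof}
Let $Q$ run through the denominators of the continued fraction convergents of $1/a=2\vartheta/\pi$. Modulo $\frac\pi2$ the points $l\vartheta$, $0\leq l<Q$, then have mutual distance at least $\frac\pi{4Q}$. Hence any $k$ of the numbers $-\log|\sin(l\vartheta)|$, $1\leq l<Q$, have sum at most $k\log(CQ/k)$, and the same is true for the cosine.

We claim that for $\eps>0$ there is $j_0$, independent of $Q$, such that
\begin{equation}\label{block}
 \Bigl|\sum_{l\in B}\log|\beta_l|\Bigr|\leq\eps j\log\frac{eQ}j
\end{equation}
for every block $B\subset[1,Q)$ of $j\geq j_0$ consecutive integers. To see this, replace $|\sin|$ and $|\cos|$ by their maxima with a small $\eta>0$. The logarithms of these two functions are continuous and have the same mean. By Weyl's equidistribution theorem the modified sum is therefore $o(j)$, and for large $j$ at most $C\eta j$ terms have been modified, both uniformly in $B$. The modification thus changes the sum by at most $C\eta j\log(CQ/(\eta j))$. Choosing first $\eta$ small and then $j_0$ large proves \eqref{block}.

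Take $\eps=\frac1{50}$ and $j_0\geq20$, and let $Q/2\leq m<Q$. We have
\begin{equation}\label{ratio}
 \frac{b_jb_{m-j}}{b_m}=\prod_{l=1}^j\frac{2a+l}{2a+m-j+l}\cdot\frac{\beta_l}{\beta_{m-j+l}}.
\end{equation}
For $j_0\leq j\leq m/2$ the modulus of \eqref{ratio} is at most $(\frac{11j}{10m})^j(\frac{2em}j)^{2\eps j}\leq(\frac23)^j$ by \eqref{block}, and these bounds add up to less than $\frac14$. By equidistribution there is $\delta>0$ such that, for large $Q$, at least $Q/4$ of the integers $m\in[Q/2,Q)$ satisfy $|\cos(l\vartheta)|\geq\delta$ for $m-j_0\leq l<m$. For such $m$ and $1\leq j<j_0$ the expression \eqref{ratio} is $O(1/m)$. So $|w_m-2b_m|\leq|b_m|$ for these $m$ if $Q$ is large, and $w_m\neq0$. Each such interval $[Q/2,Q)$ contributes at least $\frac14$ to the sum.
\end{proof}

\subsection{Expansion of the $\gamma$-field}
We say that a family $v_h$, defined for small $h>0$, has an \emph{expansion} in a given space if there are coefficients $v_{k,m}$ in that space such that
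\begin{equation*}
 h^{-K}\Bigl(v_h-\sum_{m+2ak<K}h^{m+2ak}v_{k,m}\Bigr)
\end{equation*}
is bounded there for every $K\geq0$. The coefficients are unique.

\begin{proposition}\label{prop_expansion}
Let $q\in C_0^\infty(0,\pi)$. Then $v_h=h^a\gamma_q(-h^{-2a})(1,0)^\top$ has an expansion in $L^2_{\rm loc}(0,\pi)$, and on $(0,\pi)$ one has
\begin{equation*}
 v_{0,m}=0,\qquad v_{1,m}(x)=c_ab_m\,x^{-1-2a-m},\qquad m\in\N_0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\eps=h^{2a}$ and let $\Psi_\pm$ be the Fourier multipliers $\Psi(\pm ih\xi)$, where $i\xi$ is the symbol of $\frac d{dx}$. Then $1+\eps L=\Psi_-^{-1}\Psi_+^{-1}$. By the Paley--Wiener theorem, $\Psi_+$ and its inverse preserve supports in $[0,\infty)$, while $\Psi_-$ and its inverse preserve supports in $(-\infty,0]$. For $g\in H^\infty=\bigcap_rH^r(\R)$ put
\begin{equation*}
 \varrho_h=\Psi_+\delta_0\in L^2(\R),\qquad R_+g=\Psi_+\mathbf 1_{(0,\infty)}\Psi_-g\in H^a(\R).
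\end{equation*}
Both functions are supported in $[0,\infty)$, and on $(0,\infty)$ they satisfy $(1+\eps L)\varrho_h=0$ and $(1+\eps L)R_+g=g$.

Let $E$ be the space of distributions which lie in some $H^r(\R)$ and in $H^l(\{|x|>\delta\})$ for all $l$ and $\delta>0$. Call a subset bounded if it is bounded in one $H^r(\R)$ and in all the latter spaces. Multipliers with $|(\xi\partial_\xi)^l\mathsf m(\xi)|\leq C_l|\xi|^K$, $K\geq0$, map bounded sets to bounded sets in $H^\infty$ and in $E$, with bounds depending only on $K$ and the constants $C_l$. Indeed, the part of $\mathsf m$ near $\xi=0$ is smoothing, and the rest is a standard symbol and hence pseudolocal. This applies to $L$, and by \eqref{WHexp} it shows that $\Psi_\pm$ preserve the existence of expansions. Thus $\varrho_h$ has an expansion in $E$, and so does $R_+g_h$ whenever $g_h$ has one in $H^\infty$.

Choose $\chi\in C_0^\infty(-\infty,\pi)$ with $\chi=1$ near $0$ and $\chi+\check\chi=1$ on $[0,\pi]$. The operator
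\begin{equation*}
 B_qv=[L,\chi]v+q\chi v=(1-\chi)Lv-L((1-\chi)v)+q\chi v
\end{equation*}
maps bounded sets of $E$ to bounded sets of $H^\infty$. For $g\in H^\infty$ define
\begin{equation*}
 \mathcal Qg=\chi R_+g+J\chi R_+Jg,\qquad\mathcal Sg=B_qR_+g+JB_{\check q}R_+Jg.
\end{equation*}
Then $\mathcal Qg\in\dot H^a([0,\pi])$ and $(1+\eps(L+q))\mathcal Qg=g+\eps\mathcal Sg$ on $(0,\pi)$. Hence $\mathcal Qg\in\dom A_0$ and
\begin{equation}\label{iteration}
 (1+\eps A_q)^{-1}g=\mathcal Qg-\eps(1+\eps A_q)^{-1}\mathcal Sg.
\end{equation}
Moreover, $\mathcal S$ preserves the existence of expansions in $H^\infty$.

Similarly, $(1+\eps(L+q))(\chi\varrho_h)=\eps B_q\varrho_h$ on $(0,\pi)$, so $\chi\varrho_h\in\dom T_0$. By the behavior of $\Psi$ at infinity, $\varrho_h-h^{-a}x_+^{a-1}e^{-x}/\Gamma(a)\in H^a(\R)$, and therefore $\Upsilon_0(\chi\varrho_h)=h^{-a}(1,0)^\top$. It follows that $v_h=\chi\varrho_h-\eps(1+\eps A_q)^{-1}B_q\varrho_h$. Iterating \eqref{iteration} we get, for every $n\in\N$,
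\begin{equation*}
 v_h=\chi\varrho_h+\sum_{l=1}^n(-\eps)^l\mathcal Q\,\mathcal S^{l-1}B_q\varrho_h+O_2(\eps^{n+1}).
\end{equation*}
So $v_h$ has an expansion in the distributions on $\R$ supported in $[0,\pi]$, and also in $L^2_{\rm loc}(0,\pi)$. Only $\chi\varrho_h$ contributes to the coefficients with $k=0$, which are thus $v_{0,m}=\Psi_{0,m}\delta_0^{(m)}$. Comparing coefficients in the equation $v_h=-\eps(L+q)v_h$ on $(0,\pi)$ gives
\begin{equation*}
 v_{1,m}=-\Psi_{0,m}L\delta_0^{(m)}=c_a\Psi_{0,m}\frac{d^m}{dx^m}x^{-1-2a}=c_ab_m\,x^{-1-2a-m}.\qedhere
\end{equation*}
\end{proof}

\subsection{The uniqueness theorem}
Let $m_q$ be the upper left entry of $M_q$. It is the Titchmarsh--Weyl function at $0$ for the Dirichlet condition at $\pi$.

\begin{theorem}\label{thm_unique}
Let $a\in(\frac12,1)$ be irrational and let $q_1,q_2\in C_0^\infty(0,\pi)$ be real. If $m_{q_1}(\lambda)-m_{q_2}(\lambda)=O(|\lambda|^{-n})$ as $\lambda\to-\infty$ for every $n\in\N$, then $q_1=q_2$.
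\end{theorem}

\begin{proof}
Let $v_h^{(1)}$ and $v_h^{(2)}$ be the real functions from Proposition~\ref{prop_expansion} for $q_1$ and $q_2$. By \eqref{difference} the integral $\int(q_2-q_1)v_h^{(1)}v_h^{(2)}dx$ is $O(h^n)$ for all $n$. On the other hand it has an expansion, in which the coefficient of $h^{m+4a}$ is
\begin{equation*}
 c_a^2\,w_m\int_0^\pi(q_2(x)-q_1(x))\,x^{-2-4a-m}dx.
\end{equation*}
Hence this moment vanishes whenever $w_m\neq0$. By Lemma~\ref{lem_arith} and M\"untz's theorem, the corresponding powers $(1/x)^m$ span a dense subspace of $C(I)$ for every compact interval $I\subset(0,\pi)$. Thus $q_1=q_2$.
\end{proof}

Finally, let $A_q^{\rm ND}$ be the realization with a Neumann condition at $0$ and a Dirichlet condition at $\pi$, that is, $\cA=\diag(1,0)$ and $\cB=\diag(0,1)$ in \eqref{bc}.

\begin{corollary}\label{cor_two}
Let $a\in(\frac12,1)$ be irrational. Among real potentials in $C_0^\infty(0,\pi)$, the potential $q$ is determined by the eigenvalues of $A_q$ and $A_q^{\rm ND}$, counted with multiplicities.
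\end{corollary}

\begin{proof}
The resolvent of $A_q$ is of trace class since $2a>1$. By Krein's formula \cite[Section~2.6]{BHS20} and \eqref{gamma}, the operator $(A_q^{\rm ND}-\lambda)^{-1}-(A_q-\lambda)^{-1}$ has rank one and trace $-m_q'(\lambda)/m_q(\lambda)$. If $q_1$ and $q_2$ have the same two spectra, it follows that $m_{q_1}=Cm_{q_2}$ with a constant $C$. By monotonicity and \cite[Proposition~4.6]{BHM25} we have $m_0(\lambda)\leq m_0(0)=-a^2/\pi$ for $\lambda\leq0$. Hence \eqref{limit} forces $C=1$, and Theorem~\ref{thm_unique} applies.
\end{proof}

\begin{remark}
By Theorem~\ref{thm_main}, the class $C_0^\infty(0,\pi)$ cannot be replaced by $H_0^1(0,\pi)$ in Theorem~\ref{thm_unique} or in Corollary~\ref{cor_two}. For rational $a$ the exponents $m+2ak$ overlap, and we do not know whether these two statements remain true. For $a=1$ the analogue of Theorem~\ref{thm_unique} is false, because $m_{q_1}-m_{q_2}$ is exponentially small at $-\infty$ as soon as $q_1=q_2$ near $0$; see \cite{GS00,S99}.
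\end{remark}

\end{document}
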